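# Set Quantifier Alternation in Modal Logic: A Treewidth Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the subgraph-closed classes of finite, unlabeled, undirected graphs over which the set quantifier alternation hierarchy of modal logic with a global modality is strict. If the class has unbounded treewidth, all levels are separated. Otherwise, the whole of monadic second-order logic collapses to the modal level $\Delta_2$. The same dichotomy holds for the hierarchy of monadic second-order logic. Without the global modality, there is an analogous dichotomy for minor-closed classes, governed by local treewidth.

These results extend a theorem of Reiter (2016) and supply the separations left open there.

## 1 Introduction

A hierarchy theorem shows that some resource of a logic is indispensable, but only relative to a class of structures. On a smaller class the hierarchy may collapse. This article locates the boundary when the resource is alternation between existential and universal set quantifiers.

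### 1.1 Motivation and Related Work

Van Benthem [Ben83] and later ten Cate [Cat06] asked whether such alternations keep adding power to modal logic. Kuusisto [Kuu15] proved that the hierarchy is infinite over finite directed graphs, and Reiter [Rei16] proved that it is strict. Both build on the strictness of the hierarchy of monadic second-order logic (MSO) over grids, due to Matz, Schweikardt and Thomas [MST02, Mat02].

Reiter's theorem, also presented in [Rei18], has three gaps:

- On undirected graphs, it needs a global modality and one bit of vertex labeling.
- Without the global modality, it does not separate $\Delta_{\ell+1}$ from the Boolean closure of $\Sigma_\ell$.
- For formulas required to hold at every vertex, it gives only one of the two noninclusions between $\Sigma_\ell$ and $\Pi_\ell$, and only for $\ell\ge2$.

Related hierarchies occur in distributed computing. Reiter [Rei23] shows that a local analogue of the polynomial hierarchy is infinite, and Montealegre et al. [MRST26] characterize MSO by alternating certificates of constant size.

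A second line of research asks how MSO depends on the graph class. Elberfeld, Grohe and Tantau [EGT16] study where it coincides with first-order logic. Makowsky and Mariño [MM03] and Kreutzer and Tazari [KT10] relate its tractability to treewidth, under complexity-theoretic assumptions. Bojańczyk and Pilipczuk [BP16] show that MSO can define tree decompositions of bounded width. Used as a black box, their theorem gives no bound on alternation that is independent of the width.

### 1.2 Contribution

We close all three gaps, already on unlabeled undirected graphs, by proving two unconditional dichotomies.

Our separations do not use the known results on grids. We encode quantified Boolean circuits in subdivided planar graphs and count combinatorial rectangles. This count is a communication form of the automata argument of [MST02]. Comparing iterated exponentials recursively is a classical device (see [FG04]), and coding labels in subgraphs of walls follows the spirit of [KT10]. Duplicating a structure to neutralize a first-order quantifier is also a known idea (cf. [JM01]).

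Our collapse rests on two combinatorial lemmas of [BP16]. Cook, Kim and Masařík [CKM25] have combined that work with elimination trees to certify MSO properties using labels of logarithmic size. We need labels of constant size, verified by a single block of universal quantifiers.

### 1.3 Outline

Section 2 fixes notation and Section 3 states the results. Section 4 derives them from two propositions. These are proved in Sections 5 and 6, which can be read independently.

## 2 Notation and Terminology

### 2.1 Graphs

A *digraph* is a finite nonempty set with a binary relation $R$. It is a *graph* if $R$ is symmetric and irreflexive. Structures are unlabeled unless stated otherwise; a *labeled* one also interprets finitely many set symbols. For a class $\mathcal C$, we write $\mathcal C_@$ for its members with one distinguished vertex.

A class has *bounded local treewidth* if, for each $d$, the balls of radius $d$ in its members induce graphs of bounded treewidth. The *cone* $G^+$ arises from $G$ by adding a vertex, the *apex*, adjacent to all others. An *apex graph* is a graph that becomes planar after deleting at most one vertex.

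We put $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$.

### 2.2 Logics

We follow the naming of [Rei16], omitting nominals, which play no role on our structures. The kernel $\mathsf H$ is basic modal logic:
$$\varphi::=\top\mid X\mid\neg\varphi\mid\varphi\vee\varphi\mid\Diamond\varphi .$$
The kernel $\mathsf{HG}$ adds the global diamond $\blacklozenge$ ("at some vertex"). The dual operators are $\Box$ and $\blacksquare$, and $\Diamond^{\le d},\Box^{\le d}$ refer to walks of length at most $d$. An $\mathsf{HG}$-*sentence* is a Boolean combination of formulas $\blacklozenge\varphi$.

Both kernels translate into first-order logic $\mathsf{FO}$. The logic $\mathsf{HS}$ is $\mathsf H$ with unrestricted set quantification.

### 2.3 Alternation Hierarchies

A $\Sigma_\ell(\Phi)$-formula consists of $\ell$ alternating, possibly empty, blocks of set quantifiers, the first existential, followed by a formula of the kernel $\Phi$. The dual class is $\Pi_\ell(\Phi)$, and the Boolean closure is $\mathrm{BC}\Sigma_\ell(\Phi)$.

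We write $[\![\Xi]\!]_{\mathcal C}$ for the family of subclasses of $\mathcal C$ definable in $\Xi$, and put
$$[\![\Delta_\ell(\Phi)]\!]_{\mathcal C}=[\![\Sigma_\ell(\Phi)]\!]_{\mathcal C}\cap[\![\Pi_\ell(\Phi)]\!]_{\mathcal C}.$$
Up to equivalence, $\Sigma_\ell$ and $\Pi_\ell$ are closed under $\wedge$ and $\vee$, and $\mathrm{BC}\Sigma_\ell\subseteq\Delta_{\ell+1}$.

Formulas with kernel $\mathsf H$ are evaluated on pointed structures. Prefixing them with $\blacksquare$ gives the *frame hierarchy* on unpointed ones. There, $\blacksquare\Delta_\ell(\mathsf H)$ denotes the intersection of the levels $\blacksquare\Sigma_\ell(\mathsf H)$ and $\blacksquare\Pi_\ell(\mathsf H)$.

A hierarchy is *fully strict* if, for every $\ell\ge1$, the levels $\Sigma_\ell$ and $\Pi_\ell$ are incomparable and $\Delta_{\ell+1}\not\subseteq\mathrm{BC}\Sigma_\ell$. In that case
$$\Sigma_\ell,\Pi_\ell\ \subsetneq\ \mathrm{BC}\Sigma_\ell\ \subsetneq\ \Delta_{\ell+1}\ \subsetneq\ \Sigma_{\ell+1},\Pi_{\ell+1}.$$

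## 3 Main Results

For comparison, we first state the earlier result.

**Theorem 1** (Reiter [Rei16]). *The hierarchy with kernel $\mathsf{HG}$ is fully strict over grids, digraphs, and graphs with one labeling set. Over pointed digraphs, $\Sigma_\ell(\mathsf H)$ and $\Pi_\ell(\mathsf H)$ are incomparable for $\ell\ge1$. Over digraphs, $\blacksquare\Sigma_\ell(\mathsf H)\not\subseteq\blacksquare\Pi_\ell(\mathsf H)$ for $\ell\ge2$.*

**Theorem 2** (With the global modality). *Let $\mathcal C$ be a class of graphs.*

*(a) If $\mathcal C$ has bounded treewidth, then $[\![\mathrm{MSO}]\!]_{\mathcal C}=[\![\Delta_2(\mathsf{HG})]\!]_{\mathcal C}$.*

*(b) If $\mathcal C$ is closed under subgraphs and has unbounded treewidth, then for every class of digraphs $\mathcal D\supseteq\mathcal C$ and every $\ell\ge1$,*
$$[\![\Pi_\ell(\mathsf{HG})]\!]_{\mathcal D}\not\subseteq[\![\Sigma_\ell(\mathsf{FO})]\!]_{\mathcal D},\qquad
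[\![\Delta_{\ell+1}(\mathsf{HG})]\!]_{\mathcal D}\not\subseteq[\![\mathrm{BC}\Sigma_\ell(\mathsf{FO})]\!]_{\mathcal D}.$$

**Theorem 3** (Without the global modality). *Let $\mathcal C$ be a class of graphs.*

*(a) If $\mathcal C$ has bounded local treewidth, then $[\![\mathsf{HS}]\!]_{\mathcal C_@}=[\![\Delta_2(\mathsf H)]\!]_{\mathcal C_@}$. Hence the frame hierarchy over $\mathcal C$ collapses to $\blacksquare\Delta_2(\mathsf H)$.*

*(b) Suppose $\mathcal C$ is closed under subgraphs and has unbounded treewidth, and let $\mathcal D$ be a class of digraphs containing $G^+$ for all $G\in\mathcal C$. Then the hierarchy with kernel $\mathsf H$ is fully strict over $\mathcal D_@$, and the frame hierarchy is fully strict over $\mathcal D$.*

Eppstein [Epp00] proved that a minor-closed class has bounded local treewidth if and only if it omits some apex graph. A class that omits none contains the cones over all planar graphs. This gives the following classification.

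**Corollary 4.** *The dichotomies in this table hold.*

| Hierarchy | Class closed under | Fully strict if the class | Otherwise |
|---|---|---|---|
| kernel $\mathsf{HG}$ or $\mathsf{FO}$ | subgraphs | has unbounded treewidth | collapse to $\Delta_2$ |
| kernel $\mathsf H$, pointed | minors | contains all apex graphs | collapse to $\Delta_2$ |
| kernel $\mathsf H$, frames | minors | contains all apex graphs | collapse to $\blacksquare\Delta_2$ |

On planar graphs, for example, the modal hierarchy is fully strict with the global modality and collapses without it. The level $\Delta_2$ is optimal for the kernels $\mathsf H$ and $\mathsf{HG}$, even on trees (Section 4.3). All our separations are proved against first-order kernels, so they persist when backward modalities are added.

We do not settle whether the last two rows extend to all subgraph-closed classes.

## 4 Top-Level Proofs

The following two propositions are proved in Sections 5 and 6.

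**Proposition 5.** *For each $\ell\ge1$ there are properties $P_\ell$ and $Q_\ell$, definable over all digraphs in $\Pi_\ell(\mathsf{HG})$ and $\Delta_{\ell+1}(\mathsf{HG})$ respectively, such that the following holds. Let $\mathcal C$ be a subgraph-closed class of graphs of unbounded treewidth. Over the members of $\mathcal C$ with maximum degree at most three and at least five vertices,*

*(a) no sentence $\forall z\,\psi(z)$ with $\psi\in\Sigma_\ell(\mathsf{FO})$ defines $P_\ell$;*

*(b) no sentence $\forall z\,\theta(z)$ with $\theta\in\mathrm{BC}\Sigma_\ell(\mathsf{FO})$ defines $Q_\ell$.*

Here $z$ is a first-order variable. Allowing the leading quantifier is what will handle the frame hierarchy.

**Proposition 6.** *For every $k$, every MSO-sentence is equivalent to a $\Sigma_2(\mathsf{HG})$-sentence over labeled graphs of treewidth at most $k$.*

### 4.1 Making Sentences Local

By distinguishing cases on nested global subformulas, every $\mathsf{HG}$-sentence becomes a Boolean combination of sentences $\blacklozenge\chi$ with $\chi\in\mathsf H$. Let $\varphi$ be a prenex sentence whose kernel has this form. For a fresh symbol $B$ and $\nabla\in\{\Diamond,\Diamond^{\le d}\}$, obtain $\varphi[B,\nabla]$ by replacing each $\Diamond\alpha$ with $\Diamond(B\wedge\alpha)$, and then each $\blacklozenge$ with $\nabla$.

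Suppose $W\neq\emptyset$ is the set that $\nabla$ reaches from a vertex $a$, and that a successor of a vertex of $W$ lies in $B$ exactly when it lies in $W$. Then $\varphi[B,\nabla]$ holds at $a$ if and only if the substructure induced by $W$ satisfies $\varphi$.

Call a pointed digraph *conical* if it satisfies the $\mathrm{BC}\Sigma_1(\mathsf H)$-formula
$$\Diamond\top\ \wedge\ \exists B(\neg B\wedge\Box B)\ \wedge\ \forall X(X\wedge\Box X\to\Box\Box X).$$
Thus its point $a$ has a successor but no loop, and two steps lead only to $a$ or to successors of $a$. Its *base* is the digraph induced by the successors of $a$. A cone $G^+$, pointed at its apex, is conical with base $G$.

**Lemma 7.** *Let $\ell\ge1$.*

*(a) For each sentence $\varphi$ in $\Sigma_\ell(\mathsf{HG})$ or $\Pi_\ell(\mathsf{HG})$ there is a formula $\varphi^\circ$ of the same level with kernel $\mathsf H$ that holds in a conical structure exactly when its base satisfies $\varphi$.*

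*(b) Each $\Sigma_\ell(\mathsf{FO})$-formula $\psi(z)$ on cones $G^+$ translates into $\Sigma_\ell(\mathsf{FO})$ on $G$, both for $z$ the apex and for $z$ ranging over $G$.*

*Proof.* For (a), take $\exists B(\neg B\wedge\Box B\wedge\varphi[B,\Diamond])$ or $\forall B(\neg B\wedge\Box B\to\varphi[B,\Diamond])$, respectively.

For (b), represent a subset of $G^+$ by two subsets of $G$: its trace on $G$, and a set that is nonempty exactly when the apex is included. Split each first-order quantifier into the case of the apex and that of a vertex of $G$. ∎

### 4.2 Proving the Main Theorems

*Proof of Theorem 2.* For (a), apply Proposition 6 to a sentence and to its negation. Part (b) is Proposition 5 with $z$ unused. ∎

*Proof of Theorem 3.* (a) Let $\varphi\in\mathsf{HS}$ have modal depth $d$. Its truth at a vertex depends only on the graph induced by the ball of radius $d$, which has treewidth at most some $k$. Proposition 6 gives $\psi(X)\in\Sigma_2(\mathsf{HG})$ equivalent to $\blacksquare(X\to\varphi)$ on graphs of treewidth at most $k$. Over $\mathcal C_@$, the formula $\varphi$ is then equivalent to
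$$\exists B,X\Big(X\wedge\Box^{\le d}B\wedge\forall Y\big(\Box^{\le d}Y\to\Box^{\le d+1}(B\to Y)\big)\wedge\psi[B,\Diamond^{\le d}]\Big).$$
Indeed, the two middle conjuncts say that, within distance $d+1$, the set $B$ is exactly the ball. This formula is in $\Sigma_2(\mathsf H)$, and the same argument applies to $\neg\varphi$.

(b) Let $P^\circ\in\Pi_\ell(\mathsf H)$ be obtained from $P_\ell$ by Lemma 7(a). Let $Q^\circ$ say that the structure is conical and its base has property $Q_\ell$. It is in $\Delta_{\ell+1}(\mathsf H)$ over all pointed digraphs. By Lemma 7(b) and Proposition 5, over $\mathcal D_@$ the property $P^\circ$ is not in $\Sigma_\ell(\mathsf H)$ and $Q^\circ$ is not in $\mathrm{BC}\Sigma_\ell(\mathsf H)$. Negating $P^\circ$ gives the remaining noninclusion.

For frames, let $\mathrm{big}\in\Sigma_1(\mathsf H)$ say that there are at least five successors, by guessing a coloring in which they show five colors. In the cones over the graphs of Proposition 5, $\mathrm{big}$ holds exactly at the apex. The formula $\Diamond\mathrm{big}$, also in $\Sigma_1(\mathsf H)$, holds exactly at the other vertices. Hence
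$$\blacksquare(\mathrm{big}\to P^\circ),\qquad\blacksquare(\Diamond\mathrm{big}\vee\neg P^\circ),\qquad\blacksquare(\mathrm{big}\to Q^\circ)$$
express $P_\ell$, $\neg P_\ell$ and $Q_\ell$ of the base. They lie in $\blacksquare\Pi_\ell(\mathsf H)$, $\blacksquare\Sigma_\ell(\mathsf H)$ and $\blacksquare\Delta_{\ell+1}(\mathsf H)$, respectively.

By Lemma 7(b), a sentence $\blacksquare\psi$ on cones becomes a sentence $\forall z\,\psi'(z)$ on bases, where $\psi'$ has the level of $\psi$ and kernel $\mathsf{FO}$. Proposition 5 therefore excludes the first property from $\blacksquare\Sigma_\ell(\mathsf H)$ and the third from $\blacksquare\mathrm{BC}\Sigma_\ell(\mathsf H)$.

If the second were in $\blacksquare\Pi_\ell(\mathsf H)$, then $P_\ell$ would be defined by $\exists z\,\psi''(z)$ with $\psi''\in\Sigma_\ell(\mathsf{FO})$. Replacing $z$ by a singleton set puts this sentence in $\Sigma_\ell(\mathsf{FO})$, again contradicting Proposition 5. ∎

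### 4.3 Optimality of the Collapse

Start with a tree whose root has $m\ge4$ children, each with one leaf child. Treat the $m$ children in turn, giving each a second and then a third leaf. This produces $2m+1$ trees.

Each tree maps onto its predecessor by merging two sibling leaves. Pulling sets back along this map preserves the truth of all $\mathsf{HG}$-formulas. So a $\Sigma_1(\mathsf{HG})$-formula, once true at the root, stays true along the sequence, and a Boolean combination of $r$ such formulas changes value at most $r$ times.

The properties "some vertex has degree three" and "the root has a neighbor of degree three" change value $2m$ times. They are definable in MSO and in $\mathsf{HS}$, respectively. Hence $\Delta_2$ cannot be replaced by $\mathrm{BC}\Sigma_1$ in the equalities of Theorems 2(a) and 3(a).

## 5 Separating the Levels

This section proves Proposition 5. Fix $\ell\ge1$ and put $S=\{0,1\}\cup\{0,1\}^4$. A *test* is a family of subsets of $S^\ell$. We number all tests $1,\dots,t-1$.

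### 5.1 Reading a Game off a Graph

Consider any symmetric digraph and any set $T$ of its vertices. A vertex outside $T$ is a *mark* if it has a neighbor in $T$, and *plain* otherwise.

Let $T_i$ consist of the vertices at distance exactly $i$ from the complement of $T$. The *label* of a mark is the largest $i\le t$ such that some walk from it visits $T_1,\dots,T_i$ in its first $i$ steps. A mark with label $t$ is a *link*. Every other mark is a *test mark* and carries the test numbered by its label. All these notions are $\mathsf H$-definable from $T$.

The *blocks* are the components of the subgraph induced by the plain vertices and the test marks. An *assignment* is a map from the vertices to $S$ that agrees on adjacent plain vertices. Under assignments $\sigma_1,\dots,\sigma_\ell$, a test mark *fails* if its test does not contain the set
$$\{(\sigma_1(u),\dots,\sigma_\ell(u)) : u\text{ is a plain neighbor of the mark}\}.$$
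For even $\ell$, a block is *won* if it contains no failing mark. For odd $\ell$, it is *won* if it contains one. A block is *good* if
$$\forall\sigma_1\,\exists\sigma_2\,\forall\sigma_3\cdots\ (\text{the block is won}),$$
with $\ell$ quantifiers, and *bad* otherwise.

**Lemma 8.** *There are $\Pi_\ell(\mathsf{HG})$-formulas $\mathrm{all}(T,Y)$ and $\mathrm{some}(T,Y)$ which, whenever $Y$ is a union of blocks, say that all blocks in $Y$ are good, respectively that some block in $Y$ is good.*

*Proof.* An assignment is coded by a fixed number of sets subject to an $\mathsf{HG}$-condition. Quantifying over assignments thus costs one quantifier block.

The values on different blocks can be chosen independently, and whether a block is won depends only on its own values. So both $\exists\sigma_j$ and $\forall\sigma_j$ commute with conjunctions and with disjunctions over blocks. It remains to express "all blocks in $Y$ are won" and "some block in $Y$ is won" behind the common prefix.

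Let $Z$ range over the nonempty unions of blocks within $Y$, which is an $\mathsf{HG}$-condition. For even $\ell$, the two statements are "$Y$ has no failing mark" and "some $Z$ has no failing mark". For odd $\ell$, they are "every $Z$ has a failing mark" and "$Y$ has a failing mark". In both cases the quantifier on $Z$ joins the last quantifier block. ∎

### 5.2 The Two Properties

Given a coloring of the vertices with ten colors, let $J$ be the set of vertices whose neighbors show at least three colors. Call $T$ *valid* if some such coloring satisfies the following conditions:

1. Every vertex outside $T$ has two differently colored neighbors outside $T$.
2. Every neighbor of a vertex of $T$ lies in $T\cup J$.
3. Every vertex of $T$ is within distance $t$ of $J$.

Validity is expressible in $\Sigma_1(\mathsf{HG})$. We define $P_\ell$ by the $\Pi_\ell(\mathsf{HG})$-sentence
$$\forall T,Y\,\big(T\text{ is valid}\wedge Y\text{ is the union of all blocks}\to\mathrm{some}(T,Y)\big).$$

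A digraph has property $Q_\ell$ if it is symmetric, has exactly one valid set $T$, and has a *mixed* link, meaning a link with plain neighbors in both a good and a bad block.

We check that $Q_\ell$ is in $\Delta_{\ell+1}(\mathsf{HG})$. Symmetry is expressed by $\forall X\,\blacksquare(X\to\Box\Diamond X)$. Existence of a valid set is in $\Sigma_1$, and equality of any two valid sets is in $\Pi_1$. Let $\gamma\in\mathrm{BC}\Sigma_1(\mathsf{HG})$ be the conjunction of these three statements.

Let $\varepsilon(T,Y)$ say that $T$ is valid, $Y$ is a union of blocks, all blocks in $Y$ are good, and no other block is good. By Lemma 8, it is in $\mathrm{BC}\Sigma_\ell(\mathsf{HG})$. When $\gamma$ holds, exactly one pair $(T,Y)$ satisfies $\varepsilon$. For this pair, the existence of a mixed link is an $\mathsf{HG}$-sentence $\mu(T,Y)$. So $Q_\ell$ is defined both by $\gamma\wedge\exists T,Y(\varepsilon\wedge\mu)$ and by $\gamma\wedge\forall T,Y(\varepsilon\to\mu)$.

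### 5.3 Encoding Networks

From now on, $\mathcal C$ is closed under subgraphs and has unbounded treewidth. By the grid theorem [RS86], every planar graph is a minor of some member of $\mathcal C$. Consequently, $\mathcal C$ contains a subdivision of every planar graph of maximum degree three.

A *network* is a planar multigraph, with loops allowed and without isolated nodes. We turn it into a planar graph of maximum degree three as follows.

- Replace each node by a cycle, on which its edge ends arrive at distinct vertices in their cyclic order.
- Insert a vertex $m_e$ into each network edge $e$.
- Subdivide every edge $2t+1$ times.
- Attach a pendant path of $t$ new vertices, the *tail* of $e$, to each $m_e$.

Take a subdivision of this graph in $\mathcal C$, and cut its tails back to $t$ vertices. Call the result $U$. For a labeling $\lambda$ of the network edges by $1,\dots,t$, let $U_\lambda\in\mathcal C$ be the induced subgraph of $U$ that keeps only the first $\lambda(e)$ vertices of the tail of each $e$.

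**Lemma 9.** *The only valid set of $U_\lambda$ is the set of its tail vertices.*

*Proof.* Ten colors suffice to color any two vertices within distance two differently. With such a coloring, $J$ consists of all vertices of degree three, and the set of tail vertices satisfies conditions 1–3.

Conversely, let $T$ be valid. By condition 1 and induction from the leaves, $T$ contains all tail vertices. Any other vertex $v$ lies on a path, possibly closed, of length at least $2t+2$, whose ends have degree three and whose inner vertices have degree two. These inner vertices are outside $J$. If $v\in T$, condition 2 puts all of them in $T$, and the middle one violates condition 3. ∎

Relative to this set, the marks are the vertices $m_e$, with labels $\lambda(e)$. The components formed by the plain vertices correspond to the nodes, so an assignment amounts to choosing an element of $S$ for each node. The blocks correspond to the components of the network after deleting the edges labeled $t$. In particular, whether a block is good depends only on the labeled network.

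Let each node *own* its component of plain vertices, and let $m_e$ and its tail be owned by one end of $e$. For any set of nodes, the number of network edges leaving it equals the number of edges of $U$ leaving the vertices it owns.

### 5.4 A Network for Equality

For $n\ge1$, put $I_0=\{0,1\}^n$ and $I_{j+1}=\{0,1\}^{I_j}$. Then $|I_\ell|=\exp_\ell(2^n)$.

**Lemma 10.** *There is a connected network $N_n$, split into a left and a right part with $n+\ell$ edges between them, and there are labelings $\lambda_{x,y}$ of $N_n$ by tests, for $x,y\in I_\ell$, such that:*

- *only labels of loops on the left depend on $x$, and only labels of loops on the right depend on $y$;*
- *the block corresponding to $N_n$ is good under $\lambda_{x,y}$ if and only if $x=y$.*

*Proof.* For $f,g\in I_{j+1}$ we have
$$f=g\iff\forall u,v\in I_j\ \big(u\ne v\ \vee\ f(u)=g(v)\big).$$
Put $u_0=x$ and $v_0=y$, and unfold this equivalence $\ell$ times. Then $x=y$ becomes a quantified Boolean formula
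$$\forall u_1,v_1\ \exists u_2,v_2\ \cdots\ \beta,\qquad u_j,v_j\in I_{\ell-j},$$
where $\beta$ is a Boolean combination of $u_\ell=v_\ell$ and the $\ell$ equations $u_{j-1}(u_j)=v_{j-1}(v_j)$.

Compute $\beta$ by a connected acyclic circuit in two parts. The left part has the bits of $x$ as constants and those of $u_1,\dots,u_\ell$ as inputs. It sends $u_\ell$ and the bits $u_{j-1}(u_j)$ along $n+\ell$ wires to the right part. The right part has the constants $y$ and the inputs $v_1,\dots,v_\ell$, and produces the output.

Use NAND gates and gates that duplicate a wire. Draw the two parts in opposite half-planes, and regard each crossing as a gate with four ports. Every gate now has at most four ports, numbered from $1$. The network has a node for each gate and each wire segment, an edge for each port, and a loop at each node. Its tests impose the following conditions.

- The loop at a wire requires $\sigma_\ell\in\{0,1\}$.
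- The loop at a gate requires that $\sigma_\ell\in\{0,1\}^4$ list port values consistent with the gate.
- At an input belonging to $u_j$ or $v_j$, consistency means that the port value is the first bit of $\sigma_j$. At the output, it means that the value is $1$ for even $\ell$ and $0$ for odd $\ell$.
- The edge for port $i$ requires that $\sigma_\ell$ give one end a bit and the other a quadruple with that bit in position $i$.

Thus $\sigma_j$ chooses $u_j,v_j$ for $j<\ell$. An assignment $\sigma_\ell$ with no failing mark exists exactly when some $u_\ell,v_\ell$ produce the prescribed output. For both parities of $\ell$, the block is therefore good exactly when the quantified formula is true. ∎

### 5.5 Covering by Rectangles

Given a partition $V_1,V_2$ of a vertex set, identify a tuple of sets with the pair of its traces on $V_1$ and $V_2$. A *rectangle* is a family of such pairs of the form $\mathcal A\times\mathcal B$.

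**Lemma 11.** *For each $\psi(\bar X)\in\Sigma_\ell(\mathsf{FO})$ there is a constant $c$ with the following property. Let $U$ be a graph of maximum degree at most three, partitioned into $V_1,V_2$ with at most $b$ crossing edges. Then the tuples satisfying $\psi$ in $U$ form a union of at most $\exp_\ell(c(b+1))$ rectangles.*

*Proof.* By Hanf's theorem in the form of [FSV95], there are $r,h$ such that, on these graphs, the truth of the kernel is determined by the number of labeled $r$-neighborhoods of each isomorphism type, counted up to $h$.

Only $O(b)$ vertices are within distance $2r$ of a crossing edge. For each side, record the labels of those vertices on that side, and the truncated counts of the $r$-neighborhoods lying entirely on that side. There are $2^{O(b+1)}$ possible records, and the two records together determine the truth of the kernel. So the kernel and its negation are both unions of $2^{O(b+1)}$ rectangles.

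Existential quantification maps rectangles to rectangles. The complement of $\bigcup_{i\le m}\mathcal A_i\times\mathcal B_i$ is the union of the $2^m$ rectangles
$$\Big(\bigcap_{i\in L}\overline{\mathcal A_i}\Big)\times\Big(\bigcap_{i\notin L}\overline{\mathcal B_i}\Big),\qquad L\subseteq\{1,\dots,m\}.$$
Finally, $\psi$ arises from the kernel or its negation by existential quantifications and $\ell-1$ complementations. ∎

### 5.6 The Lower Bounds

Fix a finite set $\Psi$ of $\Sigma_\ell(\mathsf{FO})$-formulas $\psi(z)$. For each of them, the statement "$Z=\{z\}\subseteq W$ and $U[W]\models\psi(z)$" is a $\Sigma_\ell(\mathsf{FO})$-condition on the sets $W,Z$ in $U$. Let $c$ be a constant for which Lemma 11 holds for all these conditions.

A *view* of $V'\subseteq V(U)$ is a family
$$\{A\subseteq V' : U[A\cup C]\models\psi(z)\},\qquad\text{where }\psi\in\Psi\text{ and }z\in C\subseteq V(U)\setminus V'.$$
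Apply Lemma 11 to $V'$ and its complement. A view is determined by $\psi$ and by the set of rectangles whose second factor contains $(C,\{z\})$. So if at most one edge leaves $V'$, then $V'$ has at most
$$s=|\Psi|\cdot2^{\exp_\ell(2c)}$$
views. This bound does not depend on $U$. Choose $n$ so large that
$$\big(1+\exp_\ell(c(n+\ell+1))\big)^s<\exp_\ell(2^n).\tag{1}$$

We use networks made of disjoint copies of $N_n$, some of which are joined in pairs by one edge, labeled $t$, between their output gates. Encode such a network as in Section 5.3.

**Lemma 12.** *Each copy has a good and a bad labeling such that every view of the copy containing the vertex set retained by the good labeling also contains the set retained by the bad one.*

*Proof.* Let $V_1,V_2$ be the sets owned by the two parts of the copy. The labeling $\lambda_{x,y}$ retains a set $A_x\cup B_y$ with $A_x\subseteq V_1$ and $B_y\subseteq V_2$. The set $V_1\cup V_2$ has at most $s$ views. Applying Lemma 11 to $V_1$ and its complement, and fixing $C$ and $z$, we write each view as a union of at most $\exp_\ell(c(n+\ell+1))$ rectangles.

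For $x\in I_\ell$ and each view, record one of its rectangles containing $(A_x,B_x)$, or that there is none. By (1), two distinct elements $x,y$ have the same records. A rectangle containing $(A_x,B_x)$ and $(A_y,B_y)$ also contains $(A_x,B_y)$. So we can take $\lambda_{x,x}$ and $\lambda_{x,y}$. ∎

Each copy will carry one of these two labelings.

*Proof of Proposition 5.* The upper bounds were shown in Section 5.2. All graphs below belong to $\mathcal C$, have maximum degree three, and have at least five vertices.

(a) Suppose $\forall z\,\psi(z)$ defines $P_\ell$. Take $\Psi=\{\psi\}$ and two unlinked copies, both bad. Then $P_\ell$ fails, so $\psi(z)$ fails for some $z$. Make a copy not containing $z$ good. Now $P_\ell$ holds, and hence so does $\psi(z)$. This contradicts Lemma 12.

(b) Suppose $\forall z\,\theta(z)$ defines $Q_\ell$, where $\theta$ is a Boolean combination of the members of $\Psi$. Take two halves with no edge between them, each consisting of $s+1$ linked pairs.

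Within one half, start with all copies good and make them bad one at a time, pair by pair. The half has a mixed link exactly after an odd number of steps. By Lemma 12, the set of views of the half that contain its current vertex set can only grow. There are at most $s$ views and more than $s$ steps, so some step leaves this set unchanged. Each half therefore has two labelings that belong to the same views, one with a mixed link and one without.

Give both halves the labeling without a mixed link. Then $Q_\ell$ fails, so $\theta(z)$ fails for some $z$. Switch the half not containing $z$ to its other labeling. Every $\psi(z)$ with $\psi\in\Psi$ keeps its truth value, so $\theta(z)$ still fails. But $Q_\ell$ now holds, a contradiction. ∎

## 6 Collapsing the Levels

To prove Proposition 6, we guess a forest that describes the graph and evaluate the sentence on that forest. The difficulty is that the edges of the forest need not be edges of the graph.

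### 6.1 Programs as Modalities

*Programs* are the terms
$$\pi::=R\mid X?\mid(\neg X)?\mid\pi^{-1}\mid\pi\cup\pi\mid\pi;\pi\mid\pi^*.$$
As in dynamic logic, they denote binary relations on a labeled graph. Here $X?$ is the identity on $X$, the semicolon is composition from left to right, and the star is reflexive transitive closure. The set $\langle\pi\rangle Z$ consists of the vertices with a $\pi$-successor in $Z$.

A labeled graph is *tame* for $\pi$ if, for each subterm $\rho^*$, the relation $\rho$ is acyclic (in particular, has no loops).

**Lemma 13.** *Let $\chi$ be an $\mathsf{HG}$-sentence extended with modalities $\langle\pi\rangle$, and let $\bar Y$ be set symbols not occurring in its programs. Over labeled graphs, the statement "the graph is tame for these programs and satisfies $\forall\bar Y\chi$" is in $\Pi_1(\mathsf{HG})$.*

*Proof.* Since $R$ is symmetric, converses can be pushed inward and eliminated without affecting tameness.

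We claim that $Y=\langle\pi\rangle Z$ is expressible in $\Sigma_1(\mathsf{HG})$ on graphs tame for $\pi$. This is clear for atomic programs. For union and composition, guess the intermediate sets. If $\rho$ is acyclic, then $\langle\rho^*\rangle Z$ is the unique solution of $Y=Z\cup\langle\rho\rangle Y$, which handles the star.

A relation $\rho$ is acyclic exactly when
$$\forall Y,Z\ \big(Y=\langle\rho\rangle Z\ \wedge\ Z\subseteq Y\ \to\ Z=\emptyset\big).$$
By the claim, this is a $\Pi_1(\mathsf{HG})$-sentence, correct whenever the graph is tame for $\rho$. By induction on subterms, the conjunction of these sentences over all subterms $\rho^*$ expresses tameness.

Finally, working from the inside out, replace each subformula $\langle\pi\rangle\alpha$ of $\chi$ by a fresh universally quantified set, under the $\Sigma_1$-hypothesis that it equals $\langle\pi\rangle\alpha$. ∎

### 6.2 Guidance Systems

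We recall some notions from [BP16]. A *guidance system* $\Lambda$ over a graph is a family of subtrees, each oriented toward a root. It is *$c$-colorable* if its trees can be split into $c$ classes of pairwise vertex-disjoint trees. The set $\Lambda(u)$ consists of the roots of the trees containing $u$. A set is *captured* if it lies within some $\Lambda(u)$; in a $c$-colorable system it then has at most $c$ elements.

In a rooted tree decomposition, the *adhesion* of a node is the intersection of its bag with its parent's bag, and is empty at a root. The rest of the bag is the *margin*. The margins partition the vertex set. The *marginal graph* of a node has the margin as its vertex set. Two of its vertices are adjacent if they are adjacent in the graph or lie together in the adhesion of a child.

**Theorem 14** (Bojańczyk, Pilipczuk [BP16, Lemma 5.1 and Section 4]). *For every $k$ there is $c$ such that:*

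*(a) Every graph of treewidth at most $k$ has a tree decomposition whose marginal graphs have pathwidth at most $2k+1$ and whose adhesions are captured by a $c$-colorable guidance system.*

*(b) Every graph of pathwidth at most $2k+1$ has a tree decomposition whose bags are captured by a $c$-colorable guidance system.*

Fix a graph $G$ of treewidth at most $k$. A program *expresses* a relation if it denotes that relation under some labeling of $G$ that is tame for it. It *covers* a graph $F$ on $V(G)$ if it expresses every subset of the symmetric edge relation of $F$. When combining programs that express different relations, we give them disjoint set symbols.

**Lemma 15.**

*(a) Some program depending only on $k$ covers $G$.*

*(b) Suppose $\pi$ covers $F$, and $\Lambda$ is a $c$-colorable guidance system over $F$. Then some program depending only on $\pi$ and $c$ covers the graph obtained from $F$ by making every $\Lambda(u)$ a clique.*

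*Proof.* (a) Some supergraph of $G$ on the same vertices has an ordering in which the earlier neighbors of each vertex form a clique of size at most $k$. Color it greedily with $k^2+k+1$ colors, so that each vertex differs from its earlier neighbors and from their earlier neighbors. If $u$ is an earlier neighbor of $v$, then no other neighbor of $v$ has the color of $u$.

Let $C_i$ be the color classes. Any set of arcs of $G$ pointing to earlier vertices is expressed by $\bigcup_i X_i?;R;C_i?$, where $X_i$ contains the sources of its arcs into $C_i$. An arbitrary set of arcs is the union of one such set and the converse of another.

(b) Let $\rho_i$ be a copy of $\pi$ expressing the arcs of the trees of color $i$, an acyclic relation, and let $O_i$ be the set of their roots. Then $g_i=\rho_i^*;O_i?$ expresses the partial function that sends a vertex to the root of its tree of color $i$.

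Let $E$ be a set of pairs, each lying within some $\Lambda(u)$. It is expressed by
$$\bigcup_{i,j}g_i^{-1};X_{ij}?;g_j,\qquad X_{ij}=\{u:(g_i(u),g_j(u))\in E\}.$$
One more copy of $\pi$ supplies the arcs of $F$. ∎

### 6.3 Programming an Elimination Forest

A *$d$-code* of $G$ consists of the parent relation $p$ of a rooted forest on $V(G)$ and sets $C_1,\dots,C_d,N_1,\dots,N_d$ such that $R=\eta\cup\eta^{-1}$, where
$$\eta=\bigcup_{i\le d}N_i?\,;\,p\,;\,\big((\neg C_i)?;p\big)^*;\,C_i?.\tag{2}$$
In words, the edges of $G$ arise by joining each vertex of $N_i$ to its nearest proper ancestor in $C_i$.

**Lemma 16.** *There are a number $d$ and a program $\pi$, both depending only on $k$, such that $G$ has a $d$-code whose parent relation is expressed by $\pi$.*

*Proof.* Take the decomposition of Theorem 14(a), and obtain $G'$ from $G$ by making all adhesions cliques. By Lemma 15, a program depending only on $k$ covers $G'$.

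Every edge of $G'$ lies within a bag. Since the bags containing any given vertex form a subtree, two facts follow. First, $G'$ induces the marginal graph on each margin. Second, every other edge of $G'$ joins the margin of some node to the adhesion of that node.

Call the components of the marginal graphs *pieces*. Apply Theorem 14(b) to each piece $M$, and make the resulting bags cliques. This gives a connected chordal graph $K_M$ on $M$ whose cliques have size at most $c$. The pieces are disjoint, so their guidance systems together form a $c$-colorable system over $G'$. By Lemma 15(b), a program $\pi$ depending only on $k$ covers
$$G''=G'\cup\bigcup_M K_M.$$

We now order $V(G)$ piece by piece, treating ancestors in the decomposition before descendants. For a piece $M$ at a node $x$, let $A_M$ be the set of vertices in the adhesion of $x$ that have a $G'$-neighbor in $M$. These vertices have already been ordered. Choose $w_M\in M$ adjacent in $G'$ to the last vertex of $A_M$, or arbitrarily if $A_M$ is empty.

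List $M$ starting with $w_M$, so that the earlier $K_M$-neighbors of every other vertex form a nonempty clique. Such a list is obtained in reverse by repeatedly deleting a simplicial vertex other than $w_M$. This is possible because a chordal graph with at least two vertices has two simplicial vertices, and deleting one preserves connectivity.

Let $K$ consist of the graphs $K_M$ and all edges between $M$ and $A_M$, for every piece $M$. By the two facts above, $K\supseteq G'$. The earlier $K$-neighbors of $v\in M$ are the members of $A_M$ and the earlier $K_M$-neighbors of $v$. They form a clique of size less than $2c$, because $A_M$ lies within an adhesion.

Let $p(v)$ be the last of these neighbors, if there is one. For $v\ne w_M$, it is a $K_M$-neighbor of $v$. For $v=w_M$, it is a $G'$-neighbor by the choice of $w_M$. Hence $p$ consists of arcs of $G''$, and $\pi$ expresses it.

Color $K$ properly with $d=2c$ colors $C_1,\dots,C_d$. An earlier neighbor $u$ of $v$ either equals $p(v)$ or is an earlier neighbor of $p(v)$. By induction, $u$ is an ancestor of $v$ and is $K$-adjacent to all vertices between them in the forest. So $u$ is the nearest proper ancestor of $v$ in its color class. Letting $N_i$ contain the vertices with an earlier $G$-neighbor in $C_i$ completes the code. ∎

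### 6.4 Evaluating the Sentence

*Proof of Proposition 6.* Let $\varphi$ be an MSO-sentence, and take $d,\pi$ from Lemma 16. Substituting the MSO-definition of $\eta\cup\eta^{-1}$ for $R$ gives a sentence $\varphi'$ about labeled forests. On every $d$-code of a labeled graph $G$, with the labels of $G$ retained, $\varphi'$ holds exactly when $G\models\varphi$.

We use the standard automaton description of MSO on unordered forests (see [CE12]). There are finitely many states and a threshold $h\ge1$ with the following properties. The state of a vertex is a fixed function of its label and of the number of its children in each state, counted up to $h$. The truth of $\varphi'$ is determined by the corresponding counts for the roots.

Our sentence existentially guesses the set symbols of $\pi$ and the sets $C_i,N_i$. For each vertex, it also guesses a state, the truncated counts of its children, and a number in $\{1,\dots,h\}$. With $p=\pi$ and $\eta$ as in (2), it checks tameness and the following conditions.

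1. The relation $p$ is a partial function: $\forall Y\,\blacksquare\neg(\langle p\rangle Y\wedge\langle p\rangle\neg Y)$.
2. It is acyclic: $\forall Y\,(\blacksquare(Y\to\langle p\rangle Y)\to\blacksquare\neg Y)$.
3. It yields a code: $\forall Y\,\blacksquare(\Diamond Y\leftrightarrow\langle\eta\cup\eta^{-1}\rangle Y)$.
4. If a vertex claims count $j$ for a state, then its children in that state carry exactly the numbers $1,\dots,j$. If $j<h$, none of these numbers is carried by two of them.
5. Each guessed state agrees with the label and the guessed counts of its vertex.
6. The roots satisfy the analogue of condition 4 for some accepting tuple of counts.

In condition 4, "at most one child satisfies $\alpha$" is expressed by
$$\forall Y\,\neg\big(\langle p^{-1}\rangle(\alpha\wedge Y)\wedge\langle p^{-1}\rangle(\alpha\wedge\neg Y)\big),$$
and the quantifier $\forall Y$ commutes with the surrounding $\blacksquare$. Condition 6 uses $\blacklozenge$, restricted to roots, in place of $\langle p^{-1}\rangle$. By Lemma 13, the whole check is in $\Pi_1(\mathsf{HG})$, so our sentence is in $\Sigma_2(\mathsf{HG})$.

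If the check succeeds, the guesses form a code of $G$. The states are correct by induction from the leaves, so the code satisfies $\varphi'$ and $G\models\varphi$.

Conversely, suppose $G\models\varphi$ and $G$ has treewidth at most $k$. Take the code of Lemma 16, with its true states and counts and a suitable numbering. The labeling is tame for $\pi$, and also for $\eta$ because $p$ is acyclic. All six conditions hold. ∎
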